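# Nilpotent indigenous bundles and the Verlinde formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the number of nilpotent ordinary indigenous bundles on a general pointed curve, for every odd characteristic $p$, every genus and every number of marked points. These bundles determine Mochizuki's canonical liftings. Their number turns out to be a Verlinde number for $\mathfrak{sl}_2$ at level $2p-2$. The case of unpointed curves with $p=3$ was recently treated by Hoshi. We also count the spiked indigenous bundles of every strength.

**Contents.** 1. Introduction. 2. Indigenous bundles. 3. Nilpotent indigenous bundles on a general curve. 4. Counting via Quot schemes. 5. Applications of the formula.

## 1 Introduction

In this paper we count the *nilpotent ordinary indigenous bundles* on a general pointed curve in odd characteristic. They are the starting point of Mochizuki's $p$-adic uniformization theory [10], in which each of them determines a canonical lifting of the curve to the Witt vectors. Section 1.1 recalls the counting problem.

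The main result is a trigonometric formula for their number. It follows from a single identity which accounts for all nilpotent indigenous bundles at once. The statements are in Section 1.2, and Section 1.3 describes what was known before.

### 1.1 Nilpotent indigenous bundles

Let $k$ be an algebraically closed field of characteristic $p>2$. Let $X$ be a smooth projective curve of genus $g$ over $k$, with a set $S$ of $r$ marked points. We put
$$e=2g-2+r,\qquad n=3g-3+r,$$
and assume that $e>0$.

An indigenous bundle on $(X,S)$ is given locally by a differential equation $s''=Qs$. Indigenous bundles form an affine space of dimension $n$. Those whose $p$-curvature $\psi$ is nilpotent form a finite subscheme $\mathcal N_X$ of length $p^n$. A point of $\mathcal N_X$ is called

- *dormant* if $\psi=0$, and *active* otherwise;
- *admissible* if $\psi$ vanishes nowhere;
- *ordinary* if it is a reduced point of $\mathcal N_X$.

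For an active point the zero divisor of $\psi$ has degree $pd$ for some $d\ge0$, and we say that there are $d$ *spikes*.

The scheme $\mathcal N_X$ is usually non-reduced, even when $(X,S)$ is general. So its length does not tell us how many ordinary points it has.

### 1.2 Overview of the results

**The ordinary count.** We use the convention $0^0=1$.

**Theorem A.** *The number of nilpotent ordinary indigenous bundles on a general curve of type $(g,r)$ is*
$$p^{g-1}\sum_{j=1}^{2p-1}(-1)^{j-1}\,\frac{\sin^{r}(j\pi/2)}{\sin^{2g-2+r}(j\pi/2p)}.$$

For $r=0$ this is the dimension of $H^0(M,\Theta^{p-1})$, where $M$ is the moduli space of stable rank 2 bundles with fixed determinant of odd degree on a complex curve of genus $g$, and $\Theta$ is the ample generator of its Picard group. See Section 5.

**The spiked count.** On a general curve, let $N_d$ be the number of active nilpotent indigenous bundles with $d$ spikes, and let $N_\infty$ be the number of dormant ones. The latter is known (Theorem 2.4), and is zero if $r>0$. For a Laurent series $\Phi=\sum c_iy^i$ we write $[\Phi]_p=\sum c_{pi}t^i$.

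**Theorem B.** *Let $(X,S)$ be general. An active point of $\mathcal N_X$ with $d$ spikes has multiplicity $2^d$, and*
$$\sum_{d\ge0}N_d\,(t+t^{-1})^d+N_\infty\,\Delta(t)=p^g\left[\left(\frac{y^p-y^{-p}}{y-y^{-1}}\right)^{e}\right]_p ,$$
*where $\Delta(t)=2^{g-1}\big((2+t+t^{-1})^{g-1}+(2-t-t^{-1})^{g-1}\big)$. The term $N_\infty\Delta$ is omitted when $r>0$.*

This identity determines every $N_d$.

**The method.** We count pairs consisting of an indigenous bundle and a solution of its differential equation, twisted by a line bundle of given degree. The virtual number of such pairs is a Chern number on a Quot scheme, and these numbers give the right-hand side of Theorem B.

To find the contribution of one point of $\mathcal N_X$, we twist the equation by a small rank one connection. A point with $d$ spikes then splits into $2^d$ reduced points, one for each choice of a sign at every spike. This produces the factor $(t+t^{-1})^d$. Setting $t=\sqrt{-1}$ removes all spiked points and gives Theorem A.

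### 1.3 Comparison to the work of Mochizuki, Wakabayashi and Hoshi

Mochizuki [11, Chapter V] studied these numbers by degenerating the curve. His theory of molecules gives a combinatorial procedure for computing them, and explicit answers for small types such as genus two.

For dormant bundles a closed formula was conjectured by Joshi and proved by Wakabayashi [14], building on Joshi–Pauly [6]. Liu–Osserman [9] had earlier expressed the dormant count through Ehrhart polynomials.

For ordinary bundles, Hoshi [5] recently obtained an explicit formula when $p=3$ and $r=0$, by computing Cartier operators on hyperelliptic curves. He notes that until then the number had been available only through degeneration. To our knowledge, no closed formula valid in all genera was known for any $p\ge5$.

Several ingredients of our proof are due to others.

- The use of Quot schemes of a Frobenius pushforward comes from [6, 14], where rank two subsheaves are used. We use rank one subsheaves, which detect all nilpotent bundles.
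- The description of active bundles in Lemma 2.2 is that of Bouw–Wewers [3].
- The deformation argument in Lemma 3.1 is of the kind used by Wewers [15].
- Lemma 3.3 is an analogue of Laumon's theorem that the global nilpotent cone is Lagrangian [8].
- The local normal form in Proposition 4.3 is a device from Ogus–Vologodsky [12].

The strata of Section 3 were introduced and studied by Mochizuki, and we claim no novelty for their qualitative properties. We prove the ones we need directly.

## 2 Indigenous bundles

### 2.1 Definition

Put $\Omega=\Omega_X$ and $\omega=\Omega(S)$. Let $F\colon X\to Y$ be the relative Frobenius morphism, and define $\omega_Y$ in the same way, so that $F^*\omega_Y=\omega^p$. Put $\Lambda=\Omega_Y\otimes\omega_Y$. Then $h^0(\Lambda)=n$ and $h^1(\Lambda)=0$.

We work in local *charts*. A plain chart contains no marked point and uses $\partial=d/dz$. A logarithmic chart is centred at a marked point and uses $\partial=z\,d/dz$. In a chart we identify sections of powers of $\omega$ with functions, and write $s'=\partial s$. The function $w=z^p$ is a coordinate on $Y$.

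The Cartier operator is $\mathcal C(\varphi\,dz)=-(d/dz)^{p-1}\varphi\;dw$. We also apply it to forms twisted by the pullback of a line bundle on $Y$. A rational form is exact if and only if it is killed by $\mathcal C$.

Let $\mathcal L=\omega^{(p-1)/2}$. An *indigenous bundle* is a differential operator $L\colon\mathcal L\to\mathcal L\otimes\omega^2$ which in each chart has the form
$$L=\partial^2-Q,$$
with $Q$ regular and vanishing at the marked points. Since $(p-1)/2=-1/2$ in $k$, this is the usual Schwarzian description of the objects of [10, Chapter I].

These operators form an affine space $\mathrm{Op}_X$ under $H^0(X,\Omega\otimes\omega)$, see [10, Chapter I, Corollary 2.9]. We write $L_q$ for the operator of $q\in \mathrm{Op}_X$, with $L_{q+q_1}=L_q-q_1$.

**The $p$-curvature.** The bundle $P$ of logarithmic 1-jets of $\mathcal L$ carries the connection
$$\nabla=\partial-A,\qquad A=\begin{pmatrix}0&1\\Q&0\end{pmatrix}.$$
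Its horizontal sections are the vectors $(s,s')$ with $Ls=0$, and $\det P=F^*\omega_Y$.

The $p$-curvature $\psi$ is $\nabla^p$ in a plain chart and $\nabla^p-\nabla$ in a logarithmic chart. It is a traceless horizontal section of $\mathcal End(P)\otimes\omega^p$. At a marked point $\psi=A\neq0$, so there are no dormant bundles when $r>0$. We put
$$h=\psi_{12}\in H^0(X,\omega^{p-1}),\qquad V=-\det\psi\in H^0(Y,\Lambda).$$
The scheme $\mathcal N_X$ is defined by $V=0$.

**Lemma 2.1.** *As polynomials in $Q$ and its derivatives, we have $h=-Q^{(p-1)/2}$ and $V=Q^p$ up to terms of lower degree. The derivative of $V\colon\mathrm{Op}_X\to H^0(Y,\Lambda)$ in the direction $q_1$ is $\mathcal C(hq_1)$.*

*Proof.* Work in a plain chart, and give $\partial^iQ$ weight $i+2$. Then $h$ and $V$ are homogeneous of weights $p-1$ and $2p$. Their terms of top degree are found by taking $Q$ constant, in which case $\psi=-Q^{(p-1)/2}A$.

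The first variation of $\psi$ is $\dot\psi=-(\operatorname{ad}\nabla)^{p-1}\dot A$. As $\psi$ commutes with $\nabla$, we get
$$\dot V=\operatorname{tr}(\psi\dot\psi)=-\partial^{p-1}\operatorname{tr}(\psi\dot A)=-\partial^{p-1}(hq_1).\qquad\square$$

In particular the schemes $\mathcal N_X$ form a finite flat stack $\mathcal N\to\mathcal M_{g,r}$ of degree $p^n$. A point is ordinary exactly when $q_1\mapsto\mathcal C(hq_1)$ is bijective, which is the condition used in [10, Chapter II].

### 2.2 Solutions

We use Cartier descent [7, Theorem 5.1]: a bundle with a regular connection of zero $p$-curvature is the Frobenius pullback of its sheaf of horizontal sections.

For a solution $s$ of $Ls=0$, put
$$\nu(s)=\begin{pmatrix}-ss'&s^2\\-s'^2&ss'\end{pmatrix}.$$
This endomorphism is horizontal. Where $s$ is invertible, the basis $v_1=(s,s')$, $v_2=(0,1/s)$ satisfies $\nabla v_1=0$ and $\nabla v_2=-s^{-2}v_1$. Hence in a plain chart
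$$\psi=-\partial^{p-1}(s^{-2})\,\nu(s).\tag{1}$$

**Lemma 2.2.** *Consider a family of nilpotent indigenous bundles such that the zero scheme of $\psi$ is finite and flat over the base. Then locally $\ker\psi$ is a line subbundle generated by a horizontal vector $(s,s')$, with $s$ invertible at the marked points. Moreover*
$$\psi=f\,\nu(s),\qquad f'=0,\qquad h=fs^2,\qquad \mathcal C(h^{-1})=1.$$

*Proof.* The zero scheme is a relative Cartier divisor. So locally $\psi$ is a non-zero-divisor times a nowhere vanishing traceless matrix of determinant zero. Thus $\ker\psi$ is a line subbundle, which is preserved by $\nabla$ and has zero $p$-curvature.

At a marked point $\ker\psi$ is spanned by $(1,0)$, which is killed by the residue of $\nabla$. So the connection on $\ker\psi$ is regular, and Cartier descent provides $s$. Then $\psi=f\nu(s)$, and $f'=0$ because both endomorphisms are horizontal. The last equality follows from (1). $\square$

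The lemma applies to every active $q\in\mathcal N_X(k)$. The zero divisor of $\psi$ is therefore $F^*D$, for a divisor $D$ on $Y$ which avoids the marked points. We call $D$ the *spike divisor*, and put $d=\deg D$.

The kernel of $L_q$ is a line bundle $K_q$ on $Y$, locally generated by $s$. We have $\operatorname{div}h=F^*D+2\operatorname{div}s$ and $\deg\operatorname{div}s=(p-1)e/2-p\deg K_q$. Hence
$$\deg K_q=d/2,\qquad d<e.\tag{2}$$

We denote by $\mathcal N[d]\subset\mathcal N$ the locally closed substack over which the zero scheme of $\psi$ is finite and flat of degree $pd$. It is a stratum of the flattening stratification.

The next lemma compares an operator with its $p$-curvature.

**Lemma 2.3.** *Let $T$ be a monic second order operator in a plain chart, and let $\psi_T$ be the $p$-curvature of the associated rank two connection. Regard $T$ as a $p\times p$ matrix over $\mathcal O_Y$. Then $T$ and $\psi_T$ have the same corank at every point.*

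*Proof.* Let $\mathcal D=\mathcal O_X\langle\partial\rangle$. The module $\mathcal D/\mathcal DT$ is the dual connection, so $\partial^p$ acts on it by $-\psi_T^{t}$. Since $\mathcal D/\partial^p\mathcal D=\mathcal End_{\mathcal O_Y}(\mathcal O_X)$, we obtain $\operatorname{coker}\psi_T^t\cong F^*\operatorname{coker}T^t$. $\square$

**Dormant bundles.** We will use the following known result.

**Theorem 2.4** (Mochizuki, Liu–Osserman, Wakabayashi). *Let $r=0$ and let $X$ be general. The subscheme of $\mathrm{Op}_X$ defined by $\psi=0$ is reduced, and its number of points is*
$$N_\infty=\frac{p^{g-1}}{2^{2g-1}}\sum_{j=1}^{p-1}\frac1{\sin^{2g-2}(j\pi/p)}.$$

Reducedness is [11, Chapter II, Theorem 2.8], recalled in [14, Theorem 3.3]. The formula is [14, Theorem A] for $p>2(g-1)$. It extends to all odd $p$ because both sides are polynomials in $p$. For the left-hand side this is [9, Theorem 2.1], and for the right-hand side see [16].

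## 3 Nilpotent indigenous bundles on a general curve

### 3.1 A dimension count

The Lie derivative of a section $h$ of $\omega^{p-1}$ along a vector field $\xi\partial$ is
$$\xi h'-\xi'h=-h^2(\xi/h)'.\tag{3}$$

**Lemma 3.1.** *Let $(X,S)$ be general and let $0\ne h\in H^0(X,\omega^{p-1})$.*

1. *We have $\mathcal C(h^{-1})\neq0$.*
2. *If $\mathcal C(h^{-1})=1$, then $h$ vanishes to order at most $p$ at each unmarked point.*

*Proof.* Fix $\kappa\in\{0,1\}$. Let $\mathcal H$ be the stack of pointed curves with a section $h$ satisfying $\mathcal C(h^{-1})=\kappa$, where the zeros of $h$ are labelled and have prescribed orders $o_x$. There are finitely many such stacks. We bound their tangent spaces.

Take a first order deformation of a point of $\mathcal H$. Near $x\in X$, trivialize the deformation of the curve so that the marked points and the zeros of $h$ stay fixed. Then $\dot h/h$ is regular.

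Linearizing $\mathcal C(h^{-1})=\kappa$ shows that $-\dot h/h^2=G'$ for a rational function $G$. After subtracting a polynomial in $z^{-p}$, we may assume that $G$ has a pole of order at most $o_x$ if $x$ is marked, and at most $\max(o_x-1,0)$ otherwise. The vector field $hG\,\partial$ is then regular, and vanishes at $x$ if $x$ is a marked point or a zero of $h$. By (3) its Lie derivative on $h$ is $\dot h$. So the deformation is locally trivial.

Again by (3), the infinitesimal automorphisms are the vector fields $h\cdot F^*\tau$, where $\tau$ is a local section of $\omega_Y^{-1}(B)$. Here the effective divisor $B$ has coefficient $\lfloor o_x/p\rfloor$ at a marked point and $\lfloor(o_x-1)/p\rfloor$ at an unmarked zero. Since $\deg B\le(p-1)e/p<e$, we conclude that
$$\dim\mathcal H\le h^1\big(Y,\omega_Y^{-1}(B)\big)=n-\deg B.$$

If $\mathcal H$ dominates $\mathcal M_{g,r}$, then $B=0$, which proves (2). If $\kappa=0$, then $h$ can be rescaled, so all nonempty fibres of $\mathcal H\to\mathcal M_{g,r}$ have positive dimension. This proves (1). $\square$

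**Corollary 3.2.** *Let $(X,S)$ be general.*

1. *The spike divisor of every active nilpotent indigenous bundle is reduced.*
2. *Let $q$ be dormant and put $E=\ker L_q$, so that $F^*E=P$. Then every nilpotent map $\phi\colon E\to E\otimes\Omega_Y$ is zero.*

*Proof.* Part (1) follows from Lemma 2.2 and Lemma 3.1(2).

For part (2), suppose that $\phi\ne0$. Then $F^*\phi$ is horizontal and nilpotent, so locally it equals $f\nu(s)$ with $f'=0$. Its upper right entry $fs^2$ is a nonzero global section of $\omega^{p-1}$. Since $\psi=0$, equation (1) gives $\mathcal C\big((fs^2)^{-1}\big)=0$. This contradicts Lemma 3.1(1). $\square$

### 3.2 Generic étaleness

Serre duality identifies $H^0(X,\Omega\otimes\omega)$ with the cotangent space of $\mathcal M_{g,r}$. So a vertical tangent vector to $\mathcal N[d]$ can be paired with a tangent vector to $\mathcal M_{g,r}$.

**Lemma 3.3.** *At any point of $\mathcal N[d]$, the vertical tangent vectors annihilate the image of the tangent space in the tangent space of $\mathcal M_{g,r}$.*

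*Proof.* Let $q_1$ be a vertical tangent vector. By Lemma 2.2, the local solution $s$ deforms to a solution $s+\delta s_1$ of $L_{q+\delta q_1}$, where $\delta^2=0$. This gives $q_1s^2=(s^2(s_1/s)')'$, and hence
$$hq_1=\big(h\,(s_1/s)'\big)'.\tag{4}$$

Now take any tangent vector, and denote the corresponding variations by dots. As in Lemma 3.1, the deformation of the curve has a trivialization at the generic point in which $h$ is constant. Near each $x$ choose a trivialization which fixes the marked points and the zeros of $s$. The two trivializations differ by a rational vector field $\eta_x\partial$, and in the local one we have $\dot h=-h^2(\eta_x/h)'$.

The collection $(\eta_x)$ represents the Kodaira–Spencer class up to sign. So the pairing in question is $\pm\sum_x\operatorname{Res}_x(\eta_xq_1)$. Using (4) and integrating by parts, we find
$$\operatorname{Res}_x(\eta_xq_1)=\operatorname{Res}_x\Big(\frac{\dot h}{h}\,d\frac{s_1}{s}\Big)=\operatorname{Res}_x\Big(\frac{\dot f}{f}\,d\frac{s_1}{s}\Big)+2\operatorname{Res}_x\Big(\frac{\dot s}{s}\,d\frac{s_1}{s}\Big).$$

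The first term on the right vanishes, because $(\dot f/f)'=0$ makes the form exact. The second term vanishes if $s(x)\ne0$.

If $s(x)=0$, then $x$ is unmarked. The differential equation shows that both $s$ and its deformation have the form $(\text{unit constant})\cdot z+O(z^3)$. Thus $\dot s/s$ is constant modulo $z^2$. The form $d(s_1/s)$ has at most a double pole and no residue, so the second term vanishes here too. $\square$

**Proposition 3.4.** *If $(X,S)$ is general, then the fibre of $\mathcal N[d]$ over $(X,S)$ is reduced.*

*Proof.* The stack $\mathcal N[d]$ is quasi-finite over $\mathcal M_{g,r}$. So only its components of dimension $n$ meet a general fibre. By Lemma 3.3 its tangent spaces have dimension at most $n$, so it is smooth along such a component $\mathcal Z$. We must show that $\mathcal Z\to\mathcal M_{g,r}$ is generically étale.

Choose étale local coordinates $\mu_1,\dots,\mu_n$ on $\mathcal M_{g,r}$. Choose affine fibre coordinates $\lambda_1,\dots,\lambda_n$ on $\mathrm{Op}$ corresponding to the basis $d\mu_1,\dots,d\mu_n$. We work over the function field of $\mathcal Z$.

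By Lemma 3.3, a vertical vector field $v$ on $\mathcal Z$ gives a relation
$$\sum_i v_i\,d\mu_i=0,\qquad v_i=v(\lambda_i),$$
among 1-forms on $\mathcal Z$. The vertical fields and the relations form spaces of the same dimension, so every relation arises in this way.

Suppose that there is a nonzero relation. Choose one with the fewest nonzero coefficients, normalized so that one coefficient is $1$, and let $v$ be the corresponding field. Since $v(\mu_i)=0$, the Lie derivative along $v$ gives the shorter relation $\sum v(v_i)\,d\mu_i=0$. Hence $v(v_i)=0$ for all $i$.

Let $q_1\neq0$ be the differential with coordinates $(v_i)$. As $v$ kills the $\mu_i$ and the $v_i$, the coefficient of $\theta^j$ in $V(q+\theta q_1)$ equals $v^j(V)/j!$ for $j<p$. But $V$ vanishes on $\mathcal Z$, so
$$V(q+\theta q_1)\equiv0\pmod{\theta^p}.$$

By Lemma 2.1, the $\theta$-derivative of the left-hand side is a polynomial of degree at most $(p-1)/2$. Its coefficient in that degree is $-\mathcal C\big(q_1^{(p+1)/2}\big)$. Since $(p-1)/2<p-1$, this coefficient is zero. Dividing by $q_1^p$ gives
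$$\mathcal C(h_1^{-1})=0,\qquad h_1=q_1^{(p-1)/2}.$$
At a general point of $\mathcal Z$ this contradicts Lemma 3.1(1). So the $d\mu_i$ are linearly independent on $\mathcal Z$, as required. $\square$

## 4 Counting via Quot schemes

From now on $(X,S)$ is general. In particular $X$ is an ordinary curve in the usual sense.

### 4.1 A Chern number

Define integers $\beta(j)$ by $\sum_j\beta(j)t^j=(1-t)^{-e}$, with $\beta(j)=0$ for $j<0$.

Let $E$ be a vector bundle of rank $\rho$ on $Y$. We denote by $\mathrm{Quot}_m(E)$ the scheme of invertible subsheaves of degree $m$. Its expected dimension is
$$j=\deg E-\rho m-(\rho-1)(g-1).$$
Let $\mathcal M$ be the universal subsheaf and $\pi$ the projection along $Y$. For a bundle $E_1$ on $Y$, put $\langle E_1\rangle=R\pi_*(\mathcal M^{-1}\otimes E_1)$.

**Lemma 4.1.** *Suppose that $\mathrm{Quot}_m(E)$ is smooth of the expected dimension $j$. Then its tangent bundle has class $\langle E\rangle$, up to trivial bundles. If $E_1$ has rank $\rho$ and degree $\deg E+2g-2+e$, then*
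$$\int_{\mathrm{Quot}_m(E)}c_j\langle E_1\rangle=\rho^g\beta(j).$$

*Proof.* Let $\mathcal P$ be a Poincaré bundle on $\mathrm{Pic}^m(Y)\times Y$, normalized at a point of $Y$. Represent $R\pi_*(\mathcal P^{-1}\otimes E)$ by a complex of vector bundles $U_0\to U_1$. Then $\mathrm{Quot}_m(E)$ is the zero scheme of a regular section of $U_1(1)$ on the bundle of lines in $U_0$, and $\mathcal M^{-1}=\mathcal P^{-1}(1)$. This proves the first claim.

Let $\eta=c_1(\mathcal O(1))$, and let $\Theta$ be the theta class. By Grothendieck–Riemann–Roch, the derived pushforwards of $\mathcal P^{-1}\otimes E$ and $\mathcal P^{-1}\otimes E_1$ both have total Chern class $\exp(-\rho\Theta)$, up to numerical equivalence [1, Chapter VIII]. The rank of $\langle E_1\rangle$ is $R=j+g-1+e$. Hence
$$c\langle E_1\rangle=\sum_i\frac{(-\rho\Theta)^i}{i!}(1+\eta)^{R-i},\qquad \int\eta^{j-i}(\rho\Theta)^i=\rho^g\frac{g!}{(g-i)!}\quad(i\le j,\ i\le g).$$
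The integral is therefore
$$\rho^g\sum_i(-1)^i\binom gi\binom{R-i}{j-i}=\rho^g\binom{R-g}{j}=\rho^g\beta(j).\qquad\square$$

### 4.2 The twisted equation

Since $X$ is ordinary, $\mathcal C\colon H^0(X,\omega)\to H^0(Y,\omega_Y)$ is bijective. The bundle $\omega_Y$ is globally generated away from the marked points. So we can choose $\alpha\in H^0(X,\omega)$ such that $\mathcal C(\alpha)$ does not vanish at any spike of any active point of $\mathcal N_X$.

Over $k[[\epsilon]]$ we define
$$T_q=(\partial+\epsilon\alpha)^2-(Q+\epsilon^2\alpha^2)=L_q+\epsilon\,(2\alpha\,\partial+\alpha').$$
This is the twist of $L_q-\epsilon^2\alpha^2$ by the connection $d+\epsilon\alpha$, so it is globally defined. Its values vanish at the marked points. We regard it as an $\mathcal O_Y$-linear map between bundles of rank $p$:
$$T_q\colon\ \mathcal A=F_*\mathcal L\longrightarrow\mathcal B=F_*(\mathcal L\otimes\Omega\otimes\omega).$$
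We have $\deg\mathcal B-\deg\mathcal A=2g-2+e$.

At a marked point, $z^{-1}L_q(z^i)=i^2z^{i-1}+\cdots$ for $1\le i\le p-1$. So $L_q$ has corank at most one there.

The $p$-curvature of $T_q$ is
$$\psi_T=\tilde\psi+u,\qquad u=\epsilon^p\alpha^p-\epsilon\,\mathcal C(\alpha),$$
where $\tilde\psi$ is the traceless $p$-curvature of $\partial^2-Q-\epsilon^2\alpha^2$. Put $W=\det\psi_T$. The residue of the twisted connection at a marked point is a singular matrix, so $W$ is a section of $\Lambda$.

Let $\Sigma\subset\mathrm{Op}_X\times\operatorname{Spec}k[[\epsilon]]$ be the zero scheme of $W$. By Lemma 2.1 it is finite over $k[[\epsilon]]$, with special fibre $\mathcal N_X$. It is therefore a disjoint union of local pieces $\Sigma_q$, indexed by the points $q$ of $\mathcal N_X$.

**The scheme of solutions.** A point of $\mathrm{Quot}_m(\mathcal A)$ is a line bundle $M$ of degree $m$ on $Y$ together with a nonzero section $s$ of $\mathcal L\otimes F^*M^{-1}$, up to scalar. This section has
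$$j_m=(p-1)e/2-pm$$
zeros. The scheme $\mathrm{Quot}_m(\mathcal A)$ is the pullback of $\mathrm{Sym}^{j_m}X$ along $F^*\colon\mathrm{Pic}^m(Y)\to\mathrm{Pic}^{pm}(X)$. This map is étale because $X$ is ordinary. Hence $\mathrm{Quot}_m(\mathcal A)$ is smooth of the expected dimension $j_m$.

On this scheme $\langle\mathcal B\rangle$ is a vector bundle of rank $j_m+n$. Multiplication by $s$ embeds the trivial bundle with fibre $H^0(X,\Omega\otimes\omega)$ as a subbundle. Let $\mathcal W$ be the quotient, which has rank $j_m$. By Lemma 4.1,
$$\int c_{j_m}(\mathcal W)=p^g\beta(j_m).\tag{5}$$

The class of $T_qs$ in $\mathcal W$ does not depend on $q$. It defines a section of $\mathcal W$ over $k[[\epsilon]]$, whose zero scheme is
$$Z_m=\{(q,M,s): T_qs=0\}.$$
A solution gives a horizontal vector, which is killed by $\psi_T$. So $Z_m$ maps to $\Sigma$.

Let $Z_{m,q}$ be the preimage of $\Sigma_q$, and let $\gamma_m(q)$ be the degree of the localized top Chern class on $Z_{m,q}$. By conservation of number [4, §§10.2, 14.1, 20.3], this degree can be computed on either the special or the generic fibre. Equation (5) becomes
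$$\sum_{q\in\mathcal N_X(k)}\gamma_m(q)=p^g\beta(j_m).\tag{6}$$

### 4.3 Local contributions

**Lemma 4.2.** *Consider a point of the special or generic fibre of $\Sigma$ at which $T$ has constant corank $\rho$ along $Y$, and let $E=\ker T$. Suppose that the corresponding open and closed part of that fibre of $Z_m$ is $\mathrm{Quot}_m(E)$, and that it is smooth of the expected dimension $j$. Then it contributes $\rho^g\beta(j)$.*

*Proof.* By the excess intersection formula [4, Proposition 9.1.1], the contribution is the top Chern number of $\mathcal W$ minus the normal bundle. By Lemma 4.1, up to trivial bundles this class is
$$\langle\mathcal B\rangle-\langle\mathcal A\rangle+\langle E\rangle=\langle\operatorname{coker}T\rangle.$$
The cokernel has rank $\rho$ and degree $\deg E+2g-2+e$, so Lemma 4.1 gives the result. $\square$

**Proposition 4.3.** *Let $q\in\mathcal N_X$ be active, with $d$ spikes. Then $q$ has multiplicity $2^d$ in $\mathcal N_X$, and*
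$$\sum_m\gamma_m(q)\,t^{-2m}=\frac{(t+t^{-1})^d}{(1-t^2)^e}.$$

*Proof.* Let $\mathcal R$ be the completed local ring of $\mathrm{Op}_X\times\operatorname{Spec}k[[\epsilon]]$ at $(q,0)$. By Corollary 3.2, the spike divisor $D$ consists of $d$ distinct points.

*Step 1: a normal form at a spike.* Work over $\mathcal R[[z]]$, with $z$ centred at the $i$-th spike. Let $\tilde\nabla$ be the connection with $p$-curvature $\tilde\psi$, and put
$$\chi=\sum_{l\ge0}w^{p^l-1}\tilde\psi^{\,p^l}.$$
This endomorphism is horizontal. So $\tilde\nabla+z^{p-1}\chi$ has $p$-curvature $\tilde\psi+w^{p-1}\chi^p-\chi=0$.

The new connection commutes with $\tilde\psi$. In a horizontal basis for it, we have
$$\tilde\psi=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a,b,c\in\mathcal R[[w]].$$
Modulo the maximal ideal of $\mathcal R$, this matrix is $w$ times a nowhere vanishing nilpotent matrix. We may therefore choose the basis so that $a$ and $c$ reduce to $0$, and $b$ reduces to $w$ times a unit.

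Then $b$ is a unit times $w-w_i$, for some $w_i$ in the maximal ideal of $\mathcal R$. Put $a_i=a(w_i)$ and $u_i=u(w_i)$. By the choice of $\alpha$, both $u$ and $u_i$ are $\epsilon$ times a unit. Since $W=u^2-a^2-bc$, we have
$$W(w_i)=(u_i-a_i)(u_i+a_i).$$

*Step 2: the scheme $\Sigma_q$.* We have $d<e$ by (2), so $H^1(\Lambda(-D))=0$. The evaluations at $w_1,\dots,w_d$ are thus part of a basis of linear forms on $H^0(\Lambda)\otimes\mathcal R$. Hence $\Sigma_q$ is defined by
$$(u_i-a_i)(u_i+a_i)=0\quad(1\le i\le d),\qquad W_{d+1}=\dots=W_n=0,$$
for suitable $W_l\in\mathcal R$.

Over $\mathcal N_X$ we have $a^2+bc=0$. The zero scheme of $\psi$ is flat near the $i$-th spike exactly when $b$ divides $a$ and $c$, that is, when $a_i=0$. So the fibre of $\mathcal N[d]$ at $q$ is defined by
$$\epsilon,\ a_1,\dots,a_d,\ W_{d+1},\dots,W_n.$$
By Proposition 3.4, these elements form a regular system of parameters of $\mathcal R$. The ideal of $\mathcal N_X$ is obtained by squaring the $a_i$, so $q$ has multiplicity $2^d$.

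For each $\sigma\in\{\pm1\}^d$, the equations $a_i=\sigma_iu_i$ and $W_l=0$ define a section $q_\sigma$ of $\Sigma_q$ over $k[[\epsilon]]$. The generic fibre of $\Sigma_q$ is the reduced disjoint union of these $2^d$ points.

*Step 3: the kernels.* Fix $\sigma$, and let $K$ be the kernel of $T_{q_\sigma}$ on the regular surface $Y\times\operatorname{Spec}k[[\epsilon]]$. It is reflexive of rank one, hence invertible.

Away from the spikes, $L_q$ has corank one. This follows from Lemma 2.3 and the computation at the marked points. There $K$ is a subbundle of $\mathcal A$, and it restricts to $K_q$ on the special fibre.

Near a spike, Cartier descent gives $F^*K=\ker\psi_T$ and $F^*K_q=\ker\psi$, where
$$\psi_T=\begin{pmatrix}a+u&b\\c&u-a\end{pmatrix}.$$
There are two cases.

- If $\sigma_i=-1$, then $b$ divides $a+u$. The kernel is generated by $(1,-(a+u)/b)$, so $K|_{\epsilon=0}\to K_q$ is an isomorphism at this spike.
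- If $\sigma_i=+1$, then $a+u$ takes the nonzero value $2u_i$ at $w_i$, so it is coprime to $b$. The kernel is generated by $(b,-(a+u))$, which reduces to a unit times $(w,0)$. So $K|_{\epsilon=0}\to K_q$ has a simple zero at this spike.

By (2) we obtain
$$\deg K=d/2-|\sigma|,\qquad |\sigma|=\#\{i:\sigma_i=+1\}.$$

*Step 4: the count.* On the generic fibre, $T_{q_\sigma}$ has corank one everywhere. At points specializing to a spike this holds because $\operatorname{tr}\psi_T=2u\ne0$, and at the other points it holds by semicontinuity.

Since $q_\sigma$ is a reduced point of the generic fibre of $\Sigma$, the part of $Z_m$ over it is
$$\mathrm{Quot}_m(K)=\mathrm{Sym}^{\deg K-m}\,Y.$$
By Lemma 4.2 it contributes $\beta(d/2-|\sigma|-m)$. Summing over $\sigma$ and $m$ gives
$$\sum_m\gamma_m(q)\,t^{-2m}=t^{-d}(1+t^2)^d(1-t^2)^{-e}.\qquad\square$$

**Proposition 4.4.** *Let $q\in\mathcal N_X$ be dormant, so that $r=0$. Then*
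$$\sum_m\gamma_m(q)\,t^{-2m}=\frac{\Delta(t)}{(1-t^2)^e}.$$

*Proof.* We compute on the special fibre. By Lemma 2.3 the map $L_q$ has constant corank two. Its kernel $E$ has degree $2g-2$.

At a point $M\subset E$ of $\mathrm{Quot}_m(E)$, the obstruction space is dual to $\operatorname{Hom}(E/M,M\otimes\Omega_Y)$. A nonzero element of the latter would give a nonzero nilpotent map $E\to E\otimes\Omega_Y$. By Corollary 3.2(2), the scheme $\mathrm{Quot}_m(E)$ is therefore smooth of the expected dimension $g-1-2m$.

It is a closed subscheme of the special fibre of $Z_{m,q}$, with the same points. We claim that the tangent spaces also agree.

Take a tangent vector to that fibre, with component $q_1$ along $\mathrm{Op}_X$. Since $\psi=0$, the variation $\dot\psi$ is horizontal, so $\dot\psi=F^*\phi$ for some $\phi\colon E\to E\otimes\Omega_Y$. It is traceless and kills $(s,s')$, so $\phi$ is nilpotent. Hence $\phi=0$ by Corollary 3.2(2). Thus $q_1$ is tangent to the dormant locus, and $q_1=0$ by Theorem 2.4. This proves the claim, and the two schemes are equal.

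Lemma 4.2 now gives $\gamma_m(q)=2^g\beta(g-1-2m)$. So the required series is $2^g$ times the even part of $t^{1-g}(1-t)^{-e}$. After multiplication by $(1-t^2)^e$ it becomes $2^g$ times the even part of $(2+t+t^{-1})^{g-1}$, which is $\Delta(t)$. $\square$

### 4.4 The main result

*Proof of Theorem B.* The multiplicities are given by Proposition 4.3. Multiply (6) by $t^{-2m}$ and sum over $m$. With $t=y^p$ we have $t^{-2m}=y^{2j_m-(p-1)e}$, so the right-hand side becomes
$$p^g\big[y^{-(p-1)e}(1-y^2)^{-e}\big]_p.$$
The left-hand side is computed by Propositions 4.3 and 4.4. Multiplying both sides by $(1-t^2)^e=(1-y^{2p})^e$ gives the identity. $\square$

*Proof of Theorem A.* A dormant point has $h=0$, so it is not ordinary. By Theorem B, an active point is ordinary exactly when $d=0$. We therefore have to compute $N_0$.

Put $t=\sqrt{-1}$ in Theorem B, and use $[\Phi]_p=\frac1p\sum_{y^p=t}\Phi(y)$. The solutions of $y^p=\sqrt{-1}$ are $\exp(j\pi\sqrt{-1}/2p)$, where $j$ runs over the classes modulo $4p$ with $j\equiv1\pmod 4$. These represent each odd class modulo $2p$ once. The function being summed is invariant under $y\mapsto-y$. Hence
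$$N_0+2^{2g-1}N_\infty=p^{g-1}\sum_{\substack{0<j<2p\\ j\text{ odd}}}\frac{\sin^r(j\pi/2)}{\sin^e(j\pi/2p)}.$$

If $r>0$, then $N_\infty=0$ and the terms with even $j$ in Theorem A vanish, so we are done. If $r=0$, then Theorem 2.4 says that
$$2^{2g-1}N_\infty=p^{g-1}\sum_{\substack{0<j<2p\\ j\text{ even}}}\frac1{\sin^e(j\pi/2p)},$$
and subtracting gives the formula. $\square$

## 5 Applications of the formula

### 5.1 Verlinde numbers and trivalent graphs

Consider a connected trivalent graph of genus $g$ whose leaves are labelled by integers $\ell_i\in[0,2p-2]$. Call a labelling of its internal edges by integers *allowed* if, at each vertex, the three labels satisfy the triangle inequalities and have an even sum which is at most $4p-4$.

The allowed labellings are counted by the Verlinde formula for $\mathfrak{sl}_2$ at level $2p-2$, see [2]. Their number is
$$p^{g-1}\sum_{j=1}^{2p-1}\sin^{2-2g}\Big(\frac{j\pi}{2p}\Big)\prod_i\frac{\sin\big((\ell_i+1)j\pi/2p\big)}{\sin(j\pi/2p)}.$$
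A leaf labelled $2p-2$ contributes the factor $(-1)^{j-1}$. Comparing with Theorem A, we obtain the following.

**Corollary 5.1.** *Take any connected trivalent graph of genus $g$ with $r+1$ leaves. Label $r$ of them by $p-1$ and the last one by $2p-2$. Then $N_0$ is the number of allowed labellings.*

This is the analogue for ordinary bundles of the lattice point description of dormant bundles in [9]. For $r=0$ the sum is the Verlinde formula in odd degree [13], which gives the equality $N_0=\dim H^0(M,\Theta^{p-1})$ stated in the introduction.

### 5.2 Explicit values

For $r>0$, the right-hand side of Theorem B is $p^g$ times a function of $e$ and $p$. This gives a reduction to genus zero.

**Corollary 5.2.** *For $r>0$ and every $d$, we have $N_d(g,r)=p^g\,N_d(0,2g+r)$.*

For $r=0$, the residue theorem turns Theorem A into
$$N_0=p^{g-1}\operatorname*{Res}_{\theta=0}\frac{2p\,d\theta}{\sin(2p\theta)\,\sin^{2g-2}\theta}.$$
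The table lists some cases in which only $d=0$ and $d=2$ can occur.

| $(g,r)$ | $N_0$ | $N_2$ | $N_\infty$ |
|---|---|---|---|
| $(0,5)$ | $\frac{p^2+1}{2}$ | $\frac{p^2-1}{8}$ | $0$ |
| $(0,6)$ | $\frac{p^3+2p}{3}$ | $\frac{p^3-p}{6}$ | $0$ |
| $(2,0)$ | $\frac{2p^3+p}{3}$ | $0$ | $\frac{p^3-p}{24}$ |
| $(3,0)$ | $\frac{p^2(14p^4+20p^2+11)}{45}$ | $\frac{p^2(p^2-1)(29p^2-11)}{180}$ | $\frac{p^2(p^2-1)(p^2+11)}{1440}$ |

**Example 5.3** (Characteristic three). For $p=3$ and $r=0$, the case considered in [5], Theorem A gives
$$N_0=2^{2g-1}(3^{g-1}-1)+3^{g-1}.$$
This equals $19$, $265$ and $3355$ for $g=2,3,4$.

Finally, dominated convergence in Theorem A gives the limiting share of the ordinary points in the length of $\mathcal N_X$.

**Corollary 5.4.** *For $e\ge2$ we have*
$$\lim_{p\to\infty}\frac{N_0}{p^{3g-3+r}}=2\Big(\frac2\pi\Big)^e\sum_{j\ge1}\frac{(-1)^{j-1}\sin^r(j\pi/2)}{j^e}.$$
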